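\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\vr}{\varrho}
\newcommand{\vrE}{\varrho_E}
\newcommand{\hr}{\widehat{\varrho}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vuE}{\mathbf{u}_E}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ds}{\mathbb{D}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}
\newcommand{\Ob}{\overline{\Omega}}
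\newcommand{\En}{\mathcal{E}}
\newcommand{\Bog}{\mathcal{B}}

\title{A short proof of convergence to equilibria for compressible
viscous fluids under in/out--flux boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\v rezina, Feireisl and Novotn\'y on
uniform convergence to equilibrium for weak solutions of the barotropic
Navier--Stokes system whose boundary velocity is that of a rigid motion.
Compactness comes from a single test function, built from the logarithm of the
pressure, which shows that the pressures form a Cauchy sequence in $L^1$.
Uniqueness of the equilibrium, on which the original argument relies, is shown
to be necessary and sufficient for the conclusion.
\end{abstract}

{\bf Keywords:} barotropic Navier--Stokes system, in/out--flux boundary
conditions, long--time behavior, Bogovskii operator

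\section{Introduction}

The density $\vr$ and the velocity $\vu$ of a barotropic viscous fluid in a
bounded domain $\Omega\subset\mathbb{R}^d$, $d=2,3$, obey the Navier--Stokes
system
\begin{equation}\label{NS}
\begin{split}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)
&=\Div\St(\Ds\vu)+\vr\nabla G,
\end{split}
\end{equation}
where $\Ds\vu=\frac12(\nabla\vu+\nabla^t\vu)$ and
\[
\St(\Ds\vu)=\mu\Big(2\Ds\vu-\frac2d\Div\vu\,\mathbb{I}\Big)
+\lambda\Div\vu\,\mathbb{I},\qquad \mu>0,\quad\lambda\ge0 .
\]
The fluid is allowed to cross the boundary. With $\vn$ the outer normal, we
impose
\begin{equation}\label{BC}
\vu|_{\partial\Omega}=\vuE,\qquad \vr|_{\Gin}=\vrE,\qquad
\Gin=\{x\in\partial\Omega\mid\vuE\cdot\vn<0\},\qquad
\Gout=\partial\Omega\setminus\Gin .
\end{equation}
The data come from a steady rigid motion, that is, $\Ds\vuE=0$ and
\begin{equation}\label{ST}
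\Div(\vrE\vuE)=0,\qquad
\Div(\vrE\vuE\otimes\vuE)+\nabla p(\vrE)=\vrE\nabla G .
\end{equation}
The question is whether all finite energy weak solutions tend to
$[\vrE,\vuE]$ as $t\to\infty$.

For $\vuE=0$, convergence to a unique equilibrium goes back to Feireisl and
Petzeltov\'a \cite{FP99} and to Novotn\'y and Stra\v skraba \cite{NS00,NS01}.
Still for $\vuE=0$, and with $\vrE$ bounded away from zero, exponential rates
were obtained by Peng and Shi \cite{PS} for $G=0$, and by Kang, Peng and Xiong
\cite{KPX} and Song and Xiong \cite{SX} for large potentials. The problem
\eqref{NS}--\eqref{ST} was treated by B\v rezina, Feireisl and Novotn\'y
\cite{BFN}, who obtained convergence uniform in the initial energy.

The difficult step is strong convergence of the density on time intervals where
the dissipation is small. In \cite{BFN} this step is Lemma~4.1, quoted from the
compactness theory in the monograph \cite{FPr}. The usual proof has two stages:
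an estimate of $\vr$ in $L^{\gamma+\alpha}$ excludes concentrations, and a
compensated compactness argument excludes oscillations. The recent proof in
\cite{SX}, for $\vuE=0$, also has these two stages, the second one carried out
with Riesz transforms and Young measures.

We replace both stages by one estimate. Given two members $\vr_n$, $\vr_m$ of a
sequence of solutions, we test both momentum equations with
\[
\Bog\big[\log(1+p(\vr_n))-\log(1+p(\vr_m))\big],
\]
where $\Bog$ is the Bogovskii operator, and subtract. The pressure term then
dominates $\|p(\vr_n)-p(\vr_m)\|_{L^1}^2$, and all other terms tend to zero. No
higher integrability, div--curl lemma, commutator lemma or Young measure is
needed. Apart from basic facts on Sobolev spaces, we quote only the mapping
properties of $\Bog$.

Several ingredients are not new. The relative energy and the argument by time
shifts are taken from \cite{BFN}, see also \cite{FP99}. Testing with $\Bog$
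applied to a function of the density is the standard device for pressure
estimates \cite{FNP}. Closest in spirit is the method of \cite{NS00,NS01},
where monotonicity of $p$ is used to compare $\vr$ with an auxiliary, more
regular density. Our way of recovering an $L^1$ norm from a logarithm is
familiar from the Csisz\'ar--Kullback--Pinsker inequality.

One point in the statement has to be corrected. The introduction of \cite{BFN}
announces convergence when the equilibrium is unique, and the proof uses this.
The theorem printed there (Theorem~2.3 of the arXiv version, to which we always
refer) assumes instead that $\{\vrE>0\}$ is connected. This does not imply
uniqueness, and without uniqueness the conclusion is false. We keep the
hypotheses of that theorem and show that its conclusion holds \emph{if and only
if} the equilibrium is unique. Thus we cover every case in which it is true.

Section~\ref{M} contains the definitions and the theorem. Equilibria and the
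relative energy are discussed in Section~\ref{S}, and convergence is proved in
Section~\ref{C}. The Appendix, which the proof does not use, gives criteria for
uniqueness and two counterexamples.

\section{Weak solutions, energy inequality, main result}\label{M}

Throughout, $\Omega$ is a bounded Lipschitz domain, and
\begin{equation}\label{H1}
G\in C^1(\Ob),\qquad \Ds\vuE=0,\qquad \nabla G\cdot\vuE=0 .
\end{equation}
The pressure satisfies, for some $\gamma>d/2$ and
$0<\underline p\le\overline p$,
\begin{equation}\label{H2}
p\in C^1[0,\infty),\quad p(0)=0,\quad p'>0\ \text{on }(0,\infty),\quad
\underline p\,z^{\gamma-1}\le p'(z)\le\overline p\,z^{\gamma-1}\ \text{for }z>1 .
\end{equation}
We fix a pressure potential $P$, with $zP'(z)-P(z)=p(z)$ and $P(0)=0$. It is
strictly convex, since $P''(z)=p'(z)/z$. Both $p$ and $P$ lie between
$cz^\gamma-C$ and $C(1+z^\gamma)$ for some $c,C>0$. We write
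\[
\vv=\vu-\vuE,\qquad F=G+\tfrac12|\vuE|^2 .
\]
As $\nabla\vuE$ is antisymmetric,
\begin{equation}\label{rigid}
\Div\vuE=0,\qquad(\vuE\cdot\nabla)\vuE=-\tfrac12\nabla|\vuE|^2,\qquad
\vuE\cdot\nabla F=0 .
\end{equation}
Subsets of $\partial\Omega$ are understood up to null sets of the surface
measure, and we omit the symbols $dx$, $dt$, $dS$ in integrals.

\subsection{Weak solutions to the Navier--Stokes system}

We use the solutions of \cite{BFN}. For their existence in smooth domains see
\cite{CJN,KNS}.

\begin{itemize}
\item The functions $\vr\ge0$ and $\vr\vu$ are weakly continuous on
$[0,\infty)$ with values in $L^\gamma(\Omega)$ and
$L^{\frac{2\gamma}{\gamma+1}}(\Omega;\mathbb{R}^d)$, respectively, and
$\vv\in L^2_{\rm loc}([0,\infty);W^{1,2}_0(\Omega;\mathbb{R}^d))$.
The boundary density $\hr\ge0$ equals $\vrE$ on $\Gin$ and belongs to
$L^\gamma_{\rm loc}([0,\infty);L^\gamma(\partial\Omega;|\vuE\cdot\vn|\,dS))$.

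\item For all $\tau\ge0$ and $\varphi\in C^1_c([0,\infty)\times\Ob)$,
\begin{equation}\label{CE}
\begin{split}
\Big[\int_\Omega b(\vr)\varphi\Big]_{t=0}^{t=\tau}
&+\int_0^\tau\!\!\int_{\partial\Omega}b(\hr)\varphi\,\vuE\cdot\vn\\
&=\int_0^\tau\!\!\int_\Omega\Big[b(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)
-\big(\vr b'(\vr)-b(\vr)\big)\varphi\Div\vu\Big].
\end{split}
\end{equation}
This is required for $b(z)=z$ (the equation of continuity) and for all
$b\in C^1[0,\infty)$ with $b'\in C_c[0,\infty)$ (its renormalized form).

\item For all $\tau\ge0$ and
$\bphi\in C^1_c([0,\infty)\times\Omega;\mathbb{R}^d)$,
\begin{equation}\label{ME}
\Big[\int_\Omega\vr\vu\cdot\bphi\Big]_{t=0}^{t=\tau}
=\int_0^\tau\!\!\int_\Omega\Big[\vr\vu\cdot\partial_t\bphi
+\big(\vr\vu\otimes\vu-\St(\Ds\vu)\big):\nabla\bphi
+p(\vr)\Div\bphi+\vr\nabla G\cdot\bphi\Big].
\end{equation}
\end{itemize}

If $\Gin=\emptyset$, then $\vuE\cdot\vn=0$ on $\partial\Omega$ by
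\eqref{rigid}, and the total mass is conserved.

\subsection{Energy balance}

Let $E=\frac12\vr|\vv|^2+P(\vr)$. Under \eqref{H1}, the energy inequality of
\cite{BFN} reads
\begin{equation}\label{EI}
\begin{split}
-\int_0^\infty\!\psi'\int_\Omega E
&+\int_0^\infty\!\psi\Big[\int_\Omega\St(\Ds\vv):\Ds\vv
+\int_{\partial\Omega}P(\hr)\,\vuE\cdot\vn\Big]\\
&\le\psi(0)\int_\Omega E(0,\cdot)
+\int_0^\infty\!\psi\int_\Omega\vr\vu\cdot\nabla F
\end{split}
\end{equation}
for all nonnegative $\psi\in C^1_c[0,\infty)$. A weak solution satisfying
\eqref{EI} is a \emph{finite energy weak solution}.

\subsection{Main result}

\begin{Definition}
An \emph{equilibrium} is a nonnegative function $r\in L^\gamma(\Omega)$ with
$\nabla p(r)=r\nabla F$ in the sense of distributions. It \emph{has the same
data as} $\vrE$ if
\[
r=\vrE\ \text{on }\Gin\quad\text{in the case }\Gin\ne\emptyset,\qquad
\int_\Omega r=\int_\Omega\vrE\quad\text{in the case }\Gin=\emptyset .
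\]
\end{Definition}

By \eqref{rigid} and Lemma~\ref{L1} below, the equilibria are exactly the
nonnegative solutions of \eqref{ST}, and they are continuous on $\Ob$.

\begin{Theorem}[Convergence to equilibrium]\label{MT}
Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded Lipschitz domain, and
assume \eqref{H1} and \eqref{H2} with $\gamma>d/2$. Let $\vrE\ge0$ solve
\eqref{ST}, with $\{x\in\Omega\mid\vrE(x)>0\}$ nonempty and connected, and with
$\vrE>0$ on $\Gin$. Then the following are equivalent.
\begin{itemize}
\item[\rm(U)] The only equilibrium with the same data as $\vrE$ is $\vrE$.
\item[\rm(C)] For every $E_0$ and every $\varepsilon>0$ there is
$T=T(\varepsilon,E_0)$ such that
\begin{equation}\label{concl}
\|\vr(t,\cdot)-\vrE\|_{L^\gamma(\Omega)}
+\|\vr(\vu-\vuE)(t,\cdot)\|_{L^{\frac{2\gamma}{\gamma+1}}(\Omega;\mathbb{R}^d)}
<\varepsilon\quad\text{for all }t>T
\end{equation}
holds for every finite energy weak solution of \eqref{NS}, \eqref{BC} with
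\begin{equation}\label{data}
\int_\Omega E(0,\cdot)\le E_0,\qquad\text{and}\qquad
\int_\Omega\vr(0,\cdot)=\int_\Omega\vrE\quad\text{if }\Gin=\emptyset .
\end{equation}
\end{itemize}
\end{Theorem}

\begin{Remark}
Statement (C) is the conclusion of the theorem in \cite{BFN}. Condition (U) is
automatic if $\vrE$ has no vacuum, if the upper level sets of $F$ are
connected, or if $\vuE$ is a nonzero translation or a screw motion
(Proposition~\ref{PU}). In the remaining cases it may fail
(Example~\ref{EX}).
\end{Remark}

\section{Stationary problem}\label{S}

\subsection{Equilibria}

\begin{Lemma}\label{L1}
If $r$ is an equilibrium, then $r\in C(\Ob)$, $p(r)\in C^1(\Ob)$, and
\begin{equation}\label{GG}
\int_\Omega\beta(r)\,\vuE\cdot\nabla\phi
=\int_{\partial\Omega}\beta(r)\,\phi\,\vuE\cdot\vn
\qquad\text{for all }\beta\in C[0,\infty),\ \phi\in C^1(\Ob).
\end{equation}
\end{Lemma}

\begin{proof}
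The equation gives $p(r)\in W^{1,\gamma}(\Omega)$. As $\gamma>d/2$, it follows
that $p(r)$, and with it $r$, belongs to $L^a(\Omega)$ for some $a>d$. Hence
$p(r)\in W^{1,a}(\Omega)\subset C(\Ob)$, so $r$ and $\nabla p(r)=r\nabla F$ are
continuous on $\Ob$. By \eqref{rigid}, $\vuE\cdot\nabla p(r)=0$. Thus
\eqref{GG} is the Gauss--Green formula when $\beta=h\circ p$ with $h\in C^1$,
and the general case follows by uniform approximation.
\end{proof}

Let $r$ have the same data as $\vrE$. By \eqref{GG} and \eqref{rigid}, the pair
$[r,\vuE]$ with $\hr=r$ is a time independent finite energy weak solution. It
satisfies \eqref{data} with $E_0=\int_\Omega P(r)$. Therefore (C) implies (U).
\emph{Until the end of Section~\ref{C} we assume} (U).

For $y\in\mathbb{R}$ let $R(y)$ be the unique minimizer of $z\mapsto P(z)-yz$
on $[0,\infty)$. Thus $R(y)=(P')^{-1}(y)$ if $y>P'(0+)$, and $R(y)=0$
otherwise. The function $R$ is continuous and nondecreasing, with limits $0$
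and $\infty$ at $-\infty$ and $+\infty$, and $(p\circ R)'=R$. Hence $R(F-k)$ is
an equilibrium for each constant $k$.

One of these equilibria has the same data as $\vrE$. If $\Gin=\emptyset$,
choose $k$ to match the mass. If $\Gin\neq\emptyset$, note that
$\nabla P'(\vrE)=\nabla F$ on the connected set $\{\vrE>0\}$. So
$\vrE=R(F-k)$ on this set for some $k$, and also on its closure, which contains
$\Gin$. In both cases (U) gives a constant $C_E$ such that
\begin{equation}\label{form}
\vrE=R(F-C_E)\quad\text{in }\Ob .
\end{equation}

\subsection{Relative energy}

Set
\[
H(z,x)=P(z)-z\,(F(x)-C_E)+p(\vrE(x)).
\]
By \eqref{form} and the definition of $R$, the continuous function $H$ vanishes
for $z=\vrE(x)$ and is positive otherwise. It also grows like $z^\gamma$. So
for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{coer}
|z-\vrE(x)|^\gamma\le\eta+C_\eta H(z,x)\qquad\text{for all }z\ge0,\ x\in\Ob .
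\end{equation}
Define
\[
\En(t)=\int_\Omega\Big[\frac12\vr|\vv|^2+H(\vr,x)\Big],\qquad
D(t)=\int_\Omega\St(\Ds\vv):\Ds\vv+\int_{\Gout}H(\hr,x)\,\vuE\cdot\vn .
\]
The boundary term in $D$ is nonnegative. The volume term is at least
$\mu\|\nabla\vv\|_{L^2}^2$, by integration by parts.

Subtract from \eqref{EI} the equation of continuity tested with
$\psi(t)(F-C_E)$. The force term cancels. Since
$\int_{\partial\Omega}p(\vrE)\,\vuE\cdot\vn=0$ by \eqref{GG}, and
$H(\hr,x)=0$ on $\Gin$, we obtain
\[
-\int_0^\infty\psi'\En+\int_0^\infty\psi D\le\psi(0)\,\En(0).
\]
Consequently, for all solutions satisfying \eqref{data}, there is one constant
$K=K(E_0)$ such that
\begin{equation}\label{mono}
\En\ \text{is nonincreasing outside a null set},\qquad
\En\le K\ \text{a.e.},\qquad\int_0^\infty D\le K .
\end{equation}

\section{Convergence to equilibria}\label{C}

Let $I=(0,1)$ and $Q=I\times\Omega$. We write $L^aY$ for $L^a(I;Y)$. In
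Sections~\ref{C1} and \ref{C2}, $[\vr_n,\vu_n]$ is a sequence of time shifts of
solutions satisfying \eqref{data}, restricted to $I$, such that
\begin{equation}\label{small}
\int_ID_n\to0 .
\end{equation}
By \eqref{coer}, \eqref{mono} and Poincar\'e's inequality,
\begin{equation}\label{bds}
\|\vr_n\|_{L^\infty L^\gamma}\le C,\qquad
\varepsilon_n:=\|\vv_n\|_{L^2W^{1,2}}\to0,\qquad
\int_I\!\int_{\partial\Omega}|\hr_n-\vrE|^\gamma\,|\vuE\cdot\vn|\to0 .
\end{equation}
Constants $C$ do not depend on $n$.

\subsection{Compactness of the pressure}\label{C1}

Take $s=6$ if $d=3$, and a large finite $s\geq 6$ if $d=2$, so that
$W^{1,2}(\Omega)\subset L^s(\Omega)$ and $\frac1\gamma+\frac2s<1$. We can then
fix $\sigma\in(1,2)$ and $q<\infty$ with
\[
\frac1\gamma+\frac1s\le\frac1\sigma,\qquad\frac1\sigma+\frac1s+\frac1q=1 .
\]
Note that $\sigma<\gamma$ and $2<\sigma'<\min\{s,q\}$, where
$\sigma'=\sigma/(\sigma-1)$. H\"older's and Sobolev's inequalities give
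\begin{equation}\label{hold}
\|\vr_n\vv_n\|_{L^2L^\sigma}\le C\varepsilon_n,\qquad
\int_\Omega|g|\big(|\vw||\nabla\phi|+|\nabla\vw||\phi|\big)
\le C\|g\|_{L^q}\|\vw\|_{W^{1,2}}\|\phi\|_{W^{1,\sigma}} .
\end{equation}
Let $X$ be the dual of $W^{1,\sigma}(\Omega)$, with no boundary condition
imposed. By Rellich's theorem, $L^q(\Omega)$ is compactly embedded in $X$.

We need the Bogovskii operator $\Bog$ of a bounded Lipschitz domain, see
\cite{Bog} and \cite[Theorem~2.5]{GHH}. It is a linear right inverse of the
divergence on functions of zero mean, it preserves the class
$C_c^\infty(\Omega)$, and it is bounded from $L^q$ to $W^{1,q}_0$ and from $X$
to $L^{\sigma'}$. (The last property is the dual form of the usual bound
$\|\Bog\Div\mathbf g\|_{L^{\sigma'}}\le C\|\mathbf g\|_{L^{\sigma'}}$ for
$\mathbf g\cdot\vn=0$.) We apply $\Bog$ to any $g\in L^q(\Omega)$ by first
subtracting the mean value $\langle g\rangle$. Then
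\begin{equation}\label{bog}
\Div\Bog g=g-\langle g\rangle,\qquad
\|\Bog g\|_{W^{1,q}_0}\le C\|g\|_{L^q},\qquad
|\langle g\rangle|+\|\Bog g\|_{L^{\sigma'}}\le C\|g\|_X .
\end{equation}

Let $\bphi\in C^1_c(Q;\mathbb{R}^d)$. Subtract from \eqref{ME} the equation of
continuity tested with $\vuE\cdot\bphi$, and use \eqref{rigid}. This gives
\begin{equation}\label{mom}
\begin{split}
&\int_Q\big[p(\vr_n)\Div\bphi+\vr_n\nabla F\cdot\bphi\big]\\
&\quad=\int_Q\Big[\St(\Ds\vv_n):\nabla\bphi
-\vr_n\vv_n\cdot\big(\partial_t\bphi+(\vu_n\cdot\nabla)\bphi\big)
+\vr_n\big((\vv_n\cdot\nabla)\vuE\big)\cdot\bphi\Big].
\end{split}
\end{equation}
Every term on the right contains $\vv_n$. By \eqref{hold} and the bound on
$\vu_n$ in $L^2L^s$, the right-hand side is at most
\begin{equation}\label{rhs}
C\varepsilon_n\big(\|\bphi\|_{L^\infty W^{1,q}}
+\|\partial_t\bphi\|_{L^2L^{\sigma'}}\big)
\end{equation}
in absolute value.

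\begin{Lemma}\label{L2}
If $f\in L^\infty(Q)\cap W^{1,2}(I;X)$ vanishes for $t$ near $0$ and $1$, then
\[
\Big|\int_Qp(\vr_n)f\Big|\le C\|f\|_{L^1X}
+C\varepsilon_n\big(\|f\|_{L^\infty L^q}+\|\partial_tf\|_{L^2X}\big).
\]
\end{Lemma}

\begin{proof}
Identity \eqref{mom} holds for $\bphi=\zeta(t)\Bog g$ with
$\zeta\in C_c^\infty(I)$ and $g\in L^\infty(\Omega)$. Indeed,
$g-\langle g\rangle$ is the a.e.\ limit of a uniformly bounded sequence in
$C_c^\infty(\Omega)$ with zero means, and we pass to the limit by \eqref{bog}
and dominated convergence. Take $g=f(\tau,\cdot)$ and
$\zeta=\zeta_\delta(\cdot-\tau)$, where $\zeta_\delta$ is a standard mollifier,
and integrate in $\tau$. We find that \eqref{mom} holds for
$\bphi=\Bog f_\delta$, where $f_\delta$ is the mollification of $f$ in time.

For this test function the left-hand side of \eqref{mom} is
\[
\int_Qp(\vr_n)f_\delta-\int_Qp(\vr_n)\langle f_\delta\rangle
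+\int_Q\vr_n\nabla F\cdot\Bog f_\delta .
\]
The last two integrals are bounded by $C\|f_\delta\|_{L^1X}$, by \eqref{bog}
and the bounds on $p(\vr_n)$ in $L^\infty L^1$ and on $\vr_n$ in
$L^\infty L^\sigma$. With \eqref{rhs} and \eqref{bog}, this proves the claim
for $f_\delta$. Mollification does not increase the norms involved, and
$f_\delta\to f$ weakly-$*$ in $L^\infty(Q)$, so we may let $\delta\to0$.
\end{proof}

\begin{Proposition}\label{P1}
A subsequence of $p(\vr_n)$ converges in $L^1(Q)$.
\end{Proposition}

\begin{proof}
Let
\[
b(z)=\log(1+p(z)),\qquad b_k(z)=\int_0^z(1-y/k)^+\,b'(y)\,dy,\quad k=1,2,\dots
\]
Each $b_k$ is bounded, nondecreasing and admissible in \eqref{CE}, and
$b_k\nearrow b$. By \eqref{H2},
\[
0\le zb_k'(z)\le zb'(z)\le C,\qquad b(z)^q\le C(1+z^\gamma).
\]

\emph{Step 1: weak compactness.} For $\phi\in C^1(\Ob)$, equation \eqref{CE},
inequality \eqref{hold} and the trace theorem give
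\[
\Big|\frac{d}{dt}\int_\Omega b_k(\vr_n)\phi\Big|
\le C\Big[\|1+b(\vr_n)\|_{L^q}\|\vu_n\|_{W^{1,2}}
+\|b(\hr_n)\,\vuE\cdot\vn\|_{L^{\sigma'}(\partial\Omega)}\Big]
\|\phi\|_{W^{1,\sigma}} .
\]
The bracket is bounded in $L^2(I)$, by \eqref{bds} and $2<\sigma'<q$. Hence
\begin{equation}\label{bk}
\|b_k(\vr_n)\|_{L^\infty L^q}+\|\partial_tb_k(\vr_n)\|_{L^2X}\le C
\qquad\text{for all }k,n .
\end{equation}
As $k\to\infty$ we have $b_k(\vr_n)\to b(\vr_n)$ in $L^q(Q)$, so $b(\vr_n)$
obeys the same bounds. By the Arzel\`a--Ascoli theorem, we may pass to a
subsequence along which $b(\vr_n)$ converges in $C([0,1];X)$.

\emph{Step 2: the Cauchy property.} Fix $\psi\in C_c^\infty(I)$ with
$0\le\psi\le1$. Apply Lemma~\ref{L2} to the $n$-th and to the $m$-th solution,
both times with
\[
f=\psi\,\big(b_k(\vr_n)-b_k(\vr_m)\big),
\]
and subtract. The integrand $(p(\vr_n)-p(\vr_m))f$ is nonnegative. So
\eqref{bk} and Fatou's lemma give, as $k\to\infty$,
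\[
J_{n,m}:=\int_Q\psi\,\big(p(\vr_n)-p(\vr_m)\big)\big(b(\vr_n)-b(\vr_m)\big)
\le C\|b(\vr_n)-b(\vr_m)\|_{L^1X}+C(\psi)(\varepsilon_n+\varepsilon_m).
\]
By Step 1, $J_{n,m}\to0$ as $n,m\to\infty$. The mean value theorem shows that
\[
|y-z|^2\le(1+y+z)\,(y-z)\big(\log(1+y)-\log(1+z)\big)\qquad\text{for }y,z\ge0 .
\]
Therefore, by the Cauchy--Schwarz inequality,
\[
\Big(\int_Q\psi\,|p(\vr_n)-p(\vr_m)|\Big)^2
\le J_{n,m}\int_Q\big(1+p(\vr_n)+p(\vr_m)\big)\le CJ_{n,m}\to0 .
\]
Finally, $\int_Q(1-\psi)p(\vr_n)\le C\int_I(1-\psi)$ for all $n$, and this is
as small as we wish. Thus $p(\vr_n)$ is a Cauchy sequence in $L^1(Q)$.
\end{proof}

\subsection{Identification of the limit}\label{C2}

\begin{Proposition}\label{P2}
Along a subsequence, $\int_I\En_n\to0$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{P1} we may assume that $p(\vr_n)$ converges a.e.\ and has
an integrable majorant. As $p$ is strictly increasing and
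$z^\gamma\le C(1+p(z))$, it follows that $\vr_n\to\vr$ a.e.\ and in
$L^\gamma(Q)$ for some $\vr\ge0$, and $p(\vr_n)\to p(\vr)$ in $L^1(Q)$.
Letting $n\to\infty$ in \eqref{mom} and using \eqref{rhs}, we see that
$\vr(t,\cdot)$ is an equilibrium for a.a.\ $t\in I$. By \eqref{bds} and
\eqref{hold}, the equation of continuity becomes
\[
\int_Q\vr\,(\partial_t\varphi+\vuE\cdot\nabla\varphi)
=\int_I\!\int_{\partial\Omega}\vrE\,\varphi\,\vuE\cdot\vn
\qquad\text{for all }\varphi\in C^1_c(I\times\Ob).
\]
For $\varphi\in C_c^1(Q)$ this and \eqref{GG} give $\partial_t\vr=0$. So $\vr$
is a single equilibrium $r$. For general $\varphi$ they then give
\[
\int_{\partial\Omega}(r-\vrE)\,\phi\,\vuE\cdot\vn=0
\qquad\text{for all }\phi\in C^1(\Ob),
\]
whence $r=\vrE$ on $\Gin$. If $\Gin=\emptyset$, then
$\int_\Omega r=\int_\Omega\vrE$ by conservation of mass. In either case (U)
yields $r=\vrE$.

Now $\int_QH(\vr_n,x)\to0$ by dominated convergence, since
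$0\le H(z,x)\le C(1+p(z))$. Also $\int_Q\vr_n|\vv_n|^2\le C\varepsilon_n^2\to0$.
\end{proof}

\subsection{Uniform convergence}

Let $\delta>0$. We claim that there is $T=T(\delta,E_0)$ such that every
solution satisfying \eqref{data} has $\En(t)<\delta$ for a.a.\ $t>T$.
Otherwise, by the monotonicity in \eqref{mono}, for each $n$ there is such a
solution with $\En\ge\delta$ a.e.\ on $(0,n)$. On one of the $n$ intervals
$(j,j+1)\subset(0,n)$, $j$ an integer, the integral of $D$ is at most $K/n$.
Shifting that interval to $I$ produces a sequence with \eqref{small} and
$\int_I\En_n\ge\delta$. This contradicts Proposition~\ref{P2}.

By \eqref{coer} and H\"older's inequality,
\[
\|\vr-\vrE\|_{L^\gamma}^\gamma\le\eta|\Omega|+C_\eta\En,\qquad
\|\vr\vv\|_{L^{\frac{2\gamma}{\gamma+1}}}^2\le2\|\vr\|_{L^\gamma}\En\le C\En .
\]
Choosing first $\eta$ and then $\delta$ small, we make the left-hand side of
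\eqref{concl} at most $\varepsilon/2$ for a.a.\ $t>T$. Since $\vr$ and
$\vr\vv=\vr\vu-\vr\vuE$ are weakly continuous in time, and norms are weakly
lower semicontinuous, this bound holds for all $t>T$. The proof of
Theorem~\ref{MT} is complete. \qed

\section{Appendix}

Here we discuss condition (U). Criterion (b) below is the one found for
$\vuE=0$ by Feireisl and Petzeltov\'a \cite{FP98}. The mechanism behind the
counterexamples, a potential with several local maxima, is also well known, see
Erban \cite{Erb}.

\begin{Proposition}\label{PU}
Under the hypotheses of Theorem~\ref{MT}, each of the following implies
{\rm(U)}:
\begin{itemize}
\item[\rm(a)] $\vrE>0$ in $\Omega$, which is always the case if
$P'(0+)=-\infty$;
\item[\rm(b)] the set $\{x\in\Omega\mid F(x)>k\}$ is connected for every $k$;
\item[\rm(c)] $\vuE\cdot\mathbf e\equiv1$ for a constant vector $\mathbf e$,
that is, $\vuE$ is a nonzero translation or a screw motion.
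\end{itemize}
\end{Proposition}

\begin{proof}
Let $r$ be an equilibrium with the same data as $\vrE$. Then $r\not\equiv0$. On
each component $O$ of $\{r>0\}$ we have $r=R(F-k_O)$ for a constant $k_O$. By
continuity, $O$ is a component of $\{F-k_O>P'(0+)\}$. The same applies to
$\vrE$. Moreover, $R(F-k)$ is strictly decreasing in $k$ wherever it is
positive, so the data determine $k$. For (a) and (b) it is thus enough to show
that $r$ and $\vrE$ both have the form $R(F-k)$ in all of $\Omega$.

In case (b) this holds because the sets $\{F-k>P'(0+)\}$ are connected and
nested.

In case (a), $\vrE=R(F-C_E)$ in $\Omega$. Suppose $k_O>C_E$ for all $O$. Then
$r<\vrE$ in $\Omega$. The same is true on $\Gin$, since a boundary point of a
Lipschitz domain at which $r>0$ lies in the closure of some $O$. This
contradicts the equality of the data. So $k_O\le C_E$ for some $O$. Then
$R(F-k_O)\ge\vrE>0$ in $\Omega$, and $O=\Omega$.

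In case (c), the function $w=(p(r)-p(\vrE))^2\in C^1(\Ob)$ vanishes on $\Gin$
and satisfies $\vuE\cdot\nabla w=0$. Let $\ell=L-\mathbf e\cdot x$, with $L$ so
large that $\ell\ge0$ on $\Ob$. Then
\[
-\int_\Omega w=\int_\Omega w\,\vuE\cdot\nabla\ell
=\int_{\Gout}w\,\ell\,\vuE\cdot\vn\ge0,
\]
so $w=0$.
\end{proof}

\begin{Example}\label{EX}
Let $p(z)=P(z)=z^2$, so that $R(y)=y^+/2$. Let $g\ge0$ be smooth, radially
nonincreasing and positive exactly for $|x|<\frac12$, with $g(0)=1$.

\emph{No inflow.} Let $\Omega=\{|x|<2\}$, $\vuE=0$, $|a|=1$, and
$G=6g(x-a)+2g(x+a)$. Put
\[
\vrE=R(G-2k)=(3g(x-a)-k)^+,
\]
with $k\in(1,3)$ so close to $3$ that $\int\vrE<\int g$. The set $\{\vrE>0\}$
is a ball. For a suitable $k'\in(0,1)$, the function $r=(g(x+a)-k')^+$ is
another equilibrium with the same mass.

\emph{Nontrivial inflow.} Let $\Omega=(-2,2)^2$ and $\vuE=(-x_2,x_1)$, and let
$G$ be the radial function for which $F=2g+2\big((|x|^2-1)^+\big)^2$. The
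equilibrium $\vrE=R(F-2)$ is positive exactly where $|x|^2>2$. Hence
$\{\vrE>0\}$ is connected, and $\vrE>0$ on $\partial\Omega$. The function
$r=\vrE+g$ is another equilibrium with the same boundary values.

In both cases the hypotheses printed in \cite{BFN} are satisfied, and $\vrE$
has the form \eqref{form}. Yet the stationary solution $[r,\vuE]$ does not
converge to $[\vrE,\vuE]$.
\end{Example}

\end{document}
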